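# Markov Chain Monte Carlo confidence intervals under the central limit theorem alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an ergodic Markov chain with invariant distribution $\pi$ and $h\in L^1(\pi)$, we show that the fixed-b Bartlett confidence interval for $\pi(h)$ has at least its nominal asymptotic coverage whenever the partial sums satisfy a central limit theorem with some normalization. Reversibility, a finite asymptotic variance and an invariance principle are not assumed. For reversible chains the coverage is exact for general weight functions, and the Bartlett interval is exact at every level if and only if such a central limit theorem holds. We also show that no interval based on a consistent estimator of the asymptotic variance is valid under the central limit theorem alone.

**Keywords:** confidence interval; fixed-b asymptotics; lag-window estimators; Lévy processes; maximal inequality; MCMC.

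## 1. Introduction

Error bars in Markov Chain Monte Carlo (MCMC) are usually justified by assumptions that are much stronger than the central limit theorem (CLT). Atchadé [1], Theorem 2.2, removed the usual requirement of geometric ergodicity. He proved that the fixed-b lag-window interval of Kiefer, Vogelsang and Bunzel [7] is asymptotically exact for a reversible ergodic chain, provided that $h\in L^2(\pi)$ and that the asymptotic variance $\sigma_P^2(h)$ is finite and positive. The present paper shows that the CLT itself is the right hypothesis.

Let $S_n=\sum_{k=1}^n(h(X_k)-\pi(h))$, and suppose only that $S_n/a_n$ is asymptotically standard normal for some unknown $a_n\to\infty$. Theorem 2.1 shows that the Bartlett interval then has at least its nominal coverage for every ergodic chain, reversible or not. For reversible chains it shows that the conclusion of [1] holds for general weight functions. Theorem 2.2 gives the converse for reversible chains. Theorem 2.3 shows that inconsistency of the variance estimator is unavoidable in this generality: any interval built on a consistent estimator has coverage tending to zero, along a subsequence, for some reversible chain that satisfies the CLT.

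The standard route to fixed-b and standardized time series intervals is an invariance principle (Glynn and Iglehart [6], and [7]). For reversible chains, Kipnis and Varadhan [8] provide one when $\sigma_P^2(h)<\infty$. Brown, Rosenthal and Zhou [2] show that, for $h\in L^2(\pi)$, this condition is necessary for a CLT at the rate $\sqrt n$. Other rates do occur (Zhao, Woodroofe and Volný [15]). The closest result in that regime is due to Longla, Peligrad and Peligrad [10]. They obtain an invariance principle for reversible chains when $\mathrm{Var}(S_n)/n$ is slowly varying and $S_n/\sqrt{\mathrm{Var}(S_n)}$ converges in law. Theorem 2.1 needs no second moment, and it covers chains for which the invariance principle is false.

Theorem 2.2 is an analog, for dependent data and the fixed-b statistic, of the theorem of Giné, Götze and Mason [5] on Student's statistic (see also Chistyakov and Götze [3]). Its proof uses the idea, going back to Logan, Mallows, Rice and Shepp [9], that one dominant summand creates a singularity in the law of a self-normalized sum. Our maximal inequality combines the forward–backward martingales of Lyons and Zheng [11] with a characteristic function stopped at a geometric time, a device also used in [2]. Theorem 2.3 is in the spirit of Müller [12], who showed that consistent long-run variance estimators are not robust to small contaminations. Here the failure occurs for one fixed stationary reversible chain.

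The results are stated in Section 2 and proved in Section 3. A Fourier expansion for Lévy processes is left to the Appendix.

### 1.1. Notation

We write $\Rightarrow$ for convergence in law, $\|\cdot\|_2$ for the $L^2$ norm, and $B$ for a standard Brownian motion. For a path $z$ on $[0,1]$, we put $\|z\|=\sup|z|$ and $z^\circ(t)=z(t)-tz(1)$. For a process $L$ on $[0,\infty)$, we put $L^s(t)=L(st)$, $0\le t\le1$. The space $L^0[0,1]$ carries the topology of convergence in measure. Positive constants $c,C$ may change from line to line.

## 2. Monte Carlo confidence intervals for ergodic Markov chains

Let $\{X_n,n\ge0\}$ be a Markov chain on a countably generated space, with kernel $P$, invariant distribution $\pi$ and initial distribution $\lambda$. We fix a function $h\in L^1(\pi)$ that is not $\pi$-a.e. constant. Reversibility is assumed only where stated.

**A1.** $\|P^n(x,\cdot)-\pi\|_{\rm tv}\to0$ for $\pi$-almost all $x$, and $\|\lambda P^n-\pi\|_{\rm tv}\to0$.

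This is the ergodicity assumption of [1]. It allows $\lambda=\pi$, and $\lambda=\delta_x$ for any $x$ from which the chain converges.

### 2.1. Confidence interval for $\pi(h)$

Let $\hat\pi_n=n^{-1}\sum_{k=1}^nh(X_k)$. For a weight function $w$, define
$$
\sigma_n^2=\frac1n\sum_{i,j=1}^n w\Big(\frac{i-j}n\Big)\big(h(X_i)-\hat\pi_n\big)\big(h(X_j)-\hat\pi_n\big),\qquad \mathbf T_n=\frac{S_n}{\sigma_n\sqrt n},
$$
with $0/0=0$. Put $v(t)=\int_0^1w(t-u)\,du$ and $\phi(s,t)=w(s-t)-v(s)-v(t)+\int_0^1v$, extended by continuity to $[0,1]^2$.

**A2.** The function $w$ is even and vanishes outside $(-1,1)$. On $(-1,1)$ it is the integral of a function of bounded variation. The kernel $\phi$ is positive semidefinite and not identically zero.

A2 covers the smooth weight functions of [1], whose proof uses bounded second derivatives. It also covers the Bartlett function $w(u)=(1-|u|)_+$.

Let $\gamma_i$ be the positive eigenvalues of $\phi$ on $L^2[0,1]$, and let $Z_0,Z_1,\ldots$ be i.i.d. $\mathbf N(0,1)$. Set
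$$
\chi_w=\sum_{i\ge1}\gamma_iZ_i^2,\qquad \mathbf T_w=Z_0/\sqrt{\chi_w},\qquad I_n(\alpha)=\hat\pi_n\pm q_\alpha\sigma_n/\sqrt n,
$$
where $\mathbb P(|\mathbf T_w|\le q_\alpha)=1-\alpha$. Our remaining hypothesis is the following.

**(CLT)** There are constants $a_n\to\infty$ such that $S_n/a_n\Rightarrow\mathbf N(0,1)$.

**Theorem 2.1.** *Assume A1, A2 and (CLT).*

1. *If $w$ is convex on $[0,\infty)$, in particular if it is the Bartlett function, then for every $\alpha\in(0,1)$,*
$$\liminf_{n\to\infty}\mathbb P\big(\pi(h)\in I_n(\alpha)\big)\ge1-\alpha .$$
2. *If $P$ is reversible, then for every $w$ satisfying A2,*
$$n\sigma_n^2/a_n^2\Rightarrow\chi_w\qquad\text{and}\qquad \mathbf T_n\Rightarrow\mathbf T_w. \tag{1}$$

*Proof.* See Section 3.3. ∎

If $P$ is reversible and $0<\sigma_P^2(h)<\infty$, then (CLT) holds with $a_n=\sigma_P(h)\sqrt n$ by [8], and (1) is the conclusion of [1]. A bounded function with $\sigma_P^2(h)=\infty$ and $a_n=\sqrt{n\log n}$ can be found in [10], Section 4.

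### 2.2. Example: a nonreversible chain

The inequality in part 1 can be strict. Consider a chain made of independent cycles. A cycle consists of one step on which $h$ is a fair random sign, then $m$ steps with $h=1$, then $m$ steps with $h=-1$. Here $\mathbb P(m\ge k)=(k+1)^{-4/3}$ for $k\ge0$. The state records the sign, $m$, and the position in the cycle.

This chain is irreducible, aperiodic and positive recurrent. The sum $S_n$ equals the sum of the signs up to $O_p(1)$, so (CLT) holds at the rate $\sqrt n$.

With probability tending to one, some cycle completed by time $n$ has $m\ge n^{0.7}$. Along that cycle, $S_k-kS_n/n$ increases with slope $1-o(1)$ for $m$ steps. For the Bartlett function this gives
$$
n\sigma_n^2=\frac2n\sum_{k=1}^n\Big(S_k-\frac knS_n\Big)^2\ge cn^{1.1}.
$$
Hence $\mathbf T_n\to0$ in probability. The coverage tends to one, and the invariance principle fails.

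### 2.3. Necessity of the central limit theorem

**Theorem 2.2.** *Assume A1, and let $P$ be reversible. The following are equivalent.*

(i) *(CLT) holds.*

(ii) *For some $w$ satisfying A2, the two limits in (1) hold with some $a_n\to\infty$.*

(iii) *For the Bartlett function, $\mathbb P(\pi(h)\in I_n(\alpha))\to1-\alpha$ for every $\alpha\in(0,1)$.*

*Proof.* See Section 3.5. ∎

**Remark.** Statement (iii) presupposes no normalizing sequence. We prove the converse in this form only for the Bartlett function, which is the one recommended in [1], and only for reversible chains. We leave open whether exact coverage alone forces (CLT) for other weight functions or for nonreversible chains.

### 2.4. On intervals based on consistent estimators

Let $\ell_n\ge0$ be any measurable function of $h(X_1),\ldots,h(X_n)$, and consider the interval $\hat\pi_n\pm\ell_n/\sqrt n$. Call $(\ell_n)$ *asymptotically bounded* if, for every stationary, reversible, uniformly ergodic chain and every $h\in L^2(\pi)$, there is a constant $C$ with $\mathbb P(\ell_n>C)\to0$. This holds if $\ell_n$ is a normal quantile times an estimator of $\sigma_P(h)$ that is consistent for such chains. The estimator may be tuned by any data-driven rule.

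**Theorem 2.3.** *If $(\ell_n)$ is asymptotically bounded, there are a stationary reversible chain satisfying A1 and a function $h\in L^2(\pi)$ satisfying (CLT) such that*
$$\liminf_{n\to\infty}\mathbb P\big(|\hat\pi_n-\pi(h)|\le\ell_n/\sqrt n\big)=0 .$$

*Proof.* See Section 3.6. ∎

For the same chain, the fixed-b interval is asymptotically exact by Theorem 2.1.

## 3. Proofs

We assume that $\pi(h)=0$, and put $M_n=\max_{k\le n}|S_k|$.

### 3.1. Lévy limits of the partial sums

Under A2, $w''$ is a finite signed measure on $(-1,1)$. For $b\in L^2[0,1]$, extended by zero to $\mathbb R$, define
$$
Q_w(b)=-\int_{(-1,1)}\int_{\mathbb R} b(t)b(t+r)\,dt\;w''(dr).
$$
This quadratic form is continuous on $L^2[0,1]$. For the Bartlett function, $Q_w(b)=2\int_0^1b^2$.

If $b$ has bounded variation and $b(0)=b(1)=0$, two integrations by parts give $Q_w(b)=\iint w(s-t)\,db(s)\,db(t)$. Consequently
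$$
n\sigma_n^2=Q_w(\beta_n),\qquad\text{where }\ \beta_n(t)=S_{\lfloor nt\rfloor}-\frac{\lfloor nt\rfloor}nS_n,
$$
and $Q_w(z^\circ)=\iint\phi\,dz\,dz$ for step functions with $z(0)=0$.

Apply the last identity to step approximations of $B$. The diagonal terms converge to $\int_0^1\phi(t,t)\,dt=\sum\gamma_i$, by Mercer's theorem. The other terms converge to the double Wiener integral of $\phi$, which has the law of $\sum\gamma_i(Z_i^2-1)$. Thus $Q_w(B^\circ)$ has the law of $\chi_w$, and it is independent of $B(1)$.

Changing the first $r$ summands moves all the $S_k$ by at most one finite random variable. Also, the law of $(X_k)_{k\ge r}$ is within $\|\lambda P^r-\pi\|_{\rm tv}$ of the stationary law. Hence tightness and weak limits of the partial sum process, divided by constants tending to infinity, do not depend on $\lambda$. We establish such statements for the stationary chain.

**Lemma 3.1.** *Assume A1. Let $n_j,c_j\to\infty$, and suppose that the family $\{S_k/c_j:k\le n_j,\ j\ge1\}$ is tight. Then there are a subsequence and a Lévy process $L$ with the following properties.*

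(a) *$S_{k_j}/c_j\Rightarrow L(s)$ whenever $k_j/n_j\to s\ge0$.*

(b) *If $k_j/n_j\to s>0$, then $(S_{k_j},\beta_{k_j})/c_j\Rightarrow(L(s),(L^s)^\circ)$ in $\mathbb R\times L^0[0,1]$. If $M_{n_j}/c_j$ is tight, the convergence holds in $\mathbb R\times L^2[0,1]$.*

*Proof.* By A1, the mixing coefficient $\int\|P^r(x,\cdot)-\pi\|_{\rm tv}\,\pi(dx)$ tends to zero. Delete the first $r$ terms from each of finitely many consecutive blocks, and let $j\to\infty$ and then $r\to\infty$. This shows that the block sums, divided by $c_j$, are asymptotically independent.

Let $k_j=o(n_j)$, and let $\mu$ be a limit law of $S_{k_j}/c_j$. For each $K$, the convolution power $\mu^{*K}$ is a limit law of $S_{Kk_j}/c_j$. So $\{\mu^{*K},K\ge1\}$ is tight, which forces $\mu=\delta_0$. Therefore
$$
\lim_{\epsilon\to0}\limsup_j\max_{k\le\epsilon n_j}\mathbb E\big[1\wedge|S_k|/c_j\big]=0. \tag{2}
$$

Choose a subsequence along which $S_{\lfloor n_js\rfloor}/c_j$ converges in law for all rational $s$. By (2) and asymptotic independence, the limits extend to a continuous convolution semigroup. This gives (a) and convergence of the finite-dimensional distributions to those of a Lévy process.

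For (b), replace the path $S_{\lfloor k_jt\rfloor}/c_j$ by its step approximation on a grid of mesh $1/N$. By (2), the error tends to zero in $L^0$, in probability, as $j\to\infty$ and then $N\to\infty$. For uniformly bounded paths, smallness in $L^0$ implies smallness in $L^2$. ∎

### 3.2. A maximal inequality without moments

**Lemma 3.2.** *Let the chain be stationary and reversible. Let $\tau$ be independent of it, and geometric on $\{0,1,\ldots\}$ with mean $n$. There is an absolute constant $C$ such that, for all $a>0$,*
$$
\mathbb P(M_n>a)\le C\,\mathbb E\Big[1\wedge\frac{S_\tau^2+h(X_0)^2}{a^2}\Big].
$$

*Proof.* Write $h_k=h(X_k)$ and
$$R_k=\frac12\sum_{i=1}^k(h_{i-1}+h_i)=S_k+\frac12(h_0-h_k).$$
Fix $\xi\in\mathbb R$, and put
$$
\varphi(x)=\mathbb E_xe^{i\xi R_\tau},\qquad \varepsilon=\|1-e^{i\xi R_\tau}\|_2,\qquad Uf(x)=\mathbb E_x\big[e^{i\xi R_1}f(X_1)\big].
$$
Then $|\varphi|\le1$, $\|1-\varphi\|_2\le\varepsilon$, and $\varphi-U\varphi=(1-\varphi)/n$. Therefore
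$$
\|\varphi(X_0)-e^{i\xi R_1}\varphi(X_1)\|_2^2=\frac2n\mathrm{Re}\,\pi\big(\bar\varphi(1-\varphi)\big)\le\frac2n\mathrm{Re}\,\pi(1-\varphi)=\frac{\varepsilon^2}n. \tag{3}
$$

*Control of $R_k$.* Let $Y_k=e^{i\xi R_k}\varphi(X_k)$. Its increments have norm at most $\varepsilon/\sqrt n$, and their conditional means have norm at most $\varepsilon/n$. Doob's inequality gives $\|\max_{k\le n}|Y_k-1|\|_2\le4\varepsilon$. By time reversal, the same bound holds for $Y_k^*=e^{i\xi(R_n-R_k)}\varphi(X_k)$.

Since $Y_k=e^{i\xi(2R_k-R_n)}Y_k^*$, we have $|e^{i\xi(2R_k-R_n)}-1|\le|Y_k-1|+|Y_k^*-1|$. Combining this with the case $k=n$ gives
$$
\Big\|\max_{k\le n}|e^{2i\xi R_k}-1|\Big\|_2\le16\varepsilon. \tag{4}
$$

*Control of $h_k$.* By (3), the variable $\varphi(X_0)e^{-i\xi h_0/2}-\varphi(X_1)e^{i\xi h_1/2}$ has norm at most $\varepsilon/\sqrt n$. By reversibility, so does $\varphi(X_0)e^{i\xi h_0/2}-\varphi(X_1)e^{-i\xi h_1/2}$. Adding them, we see that $\psi=\varphi\cos(\xi h/2)$ satisfies $\|\psi(X_1)-\psi(X_0)\|_2\le\varepsilon/\sqrt n$. Now write, as in [11],
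$$
\psi(X_{k+1})-\psi(X_{k-1})=\{\psi(X_{k+1})-P\psi(X_k)\}-\{\psi(X_{k-1})-P\psi(X_k)\}.
$$
The two brackets are forward and backward martingale differences, each of norm at most $\varepsilon/\sqrt n$. Summing over $k$ of a given parity and using Doob's inequality, we get $\|\max_{k\le n}|\psi(X_k)-\psi(X_0)|\|_2\le C\varepsilon$. Since $1-|\cos(\xi h/2)|\le|1-\psi|$, it follows that
$$
\mathbb E\max_{k\le n}\big(1-|\cos(\xi h_k/2)|\big)^2\le C\varepsilon^2+C\,\mathbb E[1\wedge\xi^2h_0^2]. \tag{5}
$$

*Conclusion.* Average (4), squared, and (5) over $\xi\in[0,1/a]$. If $M_n>a$, then $|R_k|>a/2$ or $|h_k|>a/2$ for some $0\le k\le n$. The average of $|e^{2i\xi R_k}-1|^2+(1-|\cos(\xi h_k/2)|)^2$ is then at least an absolute constant. Finally, $\varepsilon^2\le4\mathbb E[1\wedge R_\tau^2/a^2]$, and $h_\tau$ has the law of $h_0$. ∎

This has two consequences for reversible chains in the setting of Lemma 3.1. We use that $\tau/n_j$ is tight when $\tau$ has mean $n_j$.

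* **(M1)** $M_{n_j}/c_j$ is tight, so that (b) holds in $\mathbb R\times L^2[0,1]$.
* **(M2)** If $L\equiv0$, then $M_{n_j}/c_j\to0$ in probability along the subsequence.

### 3.3. Proof of Theorem 2.1

Put $c_n=\max_{k\le n}a_k$, and choose $k_n\le n$ with $a_{k_n}=c_n$. Then $k_n\to\infty$, and the family $\{S_k/c_n:k\le n\}$ is tight.

From any subsequence, extract a further one along which Lemma 3.1 applies and $k_n/n\to s\in[0,1]$. Then $L(s)$ is $\mathbf N(0,1)$. Hence $s>0$, and $L$ has the law of $B/\sqrt s$. Comparing $S_n/c_n\Rightarrow L(1)$ with (CLT) gives $a_n/c_n\to s^{-1/2}$. Since $a_n\le c_n$, we must have $s=1$. Therefore, along the full sequence,
$$
(S_n,\beta_n)/a_n\Rightarrow(B(1),B^\circ)\quad\text{in }\mathbb R\times L^0[0,1].
$$
If $P$ is reversible, this holds in $\mathbb R\times L^2[0,1]$ by (M1). Part 2 then follows from the continuity of $Q_w$.

Suppose now that $w$ is convex on $[0,\infty)$. As a distribution on $\mathbb R$, $w''=\mu-\mu(\mathbb R)\delta_0$ for a finite positive measure $\mu$. Hence
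$$
Q_w(b)=\frac12\iint\big(b(t+r)-b(t)\big)^2\,dt\,\mu(dr).
$$
By Fatou's lemma, the right side is lower semicontinuous on $L^0[0,1]$. So the set $\{(x,b):x^2<q_\alpha^2Q_w(b)\}$ is open. It has probability $1-\alpha$ under the limit law, and part 1 follows from the portmanteau theorem. ∎

### 3.4. A characterization of Brownian motion

For a path $z$ with $z(1)\ne0$, define
$$
\Theta(z)=\frac{2\int_0^1z^\circ(t)^2\,dt}{z(1)^2}.
$$
Thus $\Theta(B)$ has the law of $\mathbf T_w^{-2}$ for the Bartlett function. For a single jump at time $u$,
$$
\Theta(x\mathbf 1_{[u,1]})=\tfrac16+2(u-\tfrac12)^2 .
$$
Jumps therefore create a singularity at $1/6$, which the law of $\Theta(B)$ does not have. We show that the contributions of different jumps to this singularity cannot cancel.

**Proposition 3.3.** *Let $L\not\equiv0$ be a Lévy process such that, for all $s>0$ and all intervals $E\subset[0,\infty)$,*
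$$
\mathbb P\big(L(s)\ne0,\ \Theta(L^s)\in E\big)\le\mathbb P\big(\Theta(B)\in E\big). \tag{6}
$$
*Then $L$ has the law of $\sigma B$ for some $\sigma>0$.*

*Proof.* Write $\mathbb Ee^{i\xi L(t)}=e^{-t\Psi(\xi)}$. Let $\sigma^2$ be the Gaussian variance and $\nu$ the Lévy measure. Following Pruitt [13], put
$$
G(x)=\nu(|y|>x),\qquad H(x)=\frac{\sigma^2}{x^2}+\int\Big(1\wedge\frac{y^2}{x^2}\Big)\nu(dy).
$$
Then $H$ is continuous and nonincreasing, and $x^2H(x)$ is nondecreasing. A pure drift violates (6), so $H>0$.

Let $f_x$ be the process obtained by removing the jumps of modulus larger than $x$. It is the sum of a drift $d_xt$ and a martingale whose variance at time $t$ is at most $tx^2H(x)$.

*Step 1: a priori bounds.* Fix $x$ and take $s=1/H(x)$. With probability at least $e^{-1}$, there is no jump larger than $x$ on $[0,s]$. Independently, the martingale stays in $[-2x,2x]$ with probability at least $3/4$. If $s|d_x|>2x$, then on the intersection of these events $\Theta(L^s)\le32(s|d_x|/x-2)^{-2}$. Since $\Theta(B)>0$ almost surely, (6) bounds $s|d_x|/x$ by an absolute constant.

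Next, let $\epsilon$ be small. Consider the event that there is exactly one jump larger than $x$, that it exceeds $x/\epsilon$, and that it occurs at a time $su$ with $|u-\frac12|\le\sqrt\epsilon$. Require also that $\|f_x^s\|\le Cx$. This event has probability at least $c\sqrt\epsilon\,G(x/\epsilon)/H(x)$, and on it $|\Theta(L^s)-\frac16|\le C\epsilon$.

The variable $\log\Theta(B)$ has a bounded density, because $B(1)$ is independent of $B^\circ$. So (6) gives $G(x/\epsilon)\le C\sqrt\epsilon H(x)$. This extends to all $\epsilon\le1$, since $G\le H$. Insert it in the identity
$$(Mx)^2H(Mx)=x^2H(x)+2\int_x^{Mx}yG(y)\,dy.$$
We obtain an absolute constant $C_0\ge1$ such that
$$
|d_x|\le C_0xH(x),\qquad H(Mx)\le C_0M^{-1/2}H(x)\qquad(x>0,\ M\ge1). \tag{7}
$$

Choose $M$ so that $H(x/M)\ge2H(x)$ for all $x$. Since $H(x/M)\le M^2(H-G)(x)+G(x)$, we get $H-G\ge cH$. The Lévy–Khintchine formula and (7) now give
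$$
cH(1/|\xi|)\le\mathrm{Re}\,\Psi(\xi)\le|\Psi(\xi)|\le CH(1/|\xi|). \tag{8}
$$
The lower bound uses only the Gaussian part and the jumps of modulus at most $1/|\xi|$. In particular $L(s)$ has a density. Hence (6) implies that $\Theta(L^s)$ has the law of $\Theta(B)$ for every $s$.

*Step 2: an approximate identity.* Let $g(t)=2(t-\frac12)^2-2|t-\frac12|$, and define
$$A(\xi)=\int_0^1\Psi(\xi g(t))\,dt.$$
We have $|g|\le\frac12$, and $|g|\ge\frac38$ on a set of measure $\frac12$. So $A$ also satisfies the bounds (8).

Define $a(s)$ by $sH(a(s))=1$. The process $L(s\,\cdot)/a(s)$ satisfies (7), and its function $H$ equals one at $x=1$. Apply Lemma A.1 to this process and to $B$. The left sides of the two expansions agree, and the expansion for $B$ is $O(\omega^{-K})$. With $\delta=\omega^{0.99}$, we get for every $K$, uniformly in $s>0$,
$$
s\int e^{-sA(\omega/x)}\,\nu(dx)=O\big(\omega^{-1/10}sG(\delta a(s))\big)+O(\omega^{-K})\qquad(\omega\to\infty). \tag{9}
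$$

*Step 3: positivity.* By (8), $|\arg(1+A)|\le\theta_0$ for some $\theta_0<\pi/2$. Choose $p\in(0,1]$ with $(1+p)\theta_0<\pi/2$, and put
$$
J(\omega)=\int\big(1+H(|x|/\omega)\big)^{-1-p}\,\nu(dx),\qquad\omega\ge1.
$$
Since $H(|x|/\omega)\ge\nu(|y|\ge|x|)$, we have $J(\omega)\le1/p$. Since $x^2H(x)$ is nondecreasing, $J(\omega')\le(\omega/\omega')^4J(\omega)$ for $1\le\omega'\le\omega$.

Multiply (9) by $s^{p-1}e^{-s}$ and integrate over $s>0$. The left side becomes
$$\Gamma(1+p)\int\big(1+A(\omega/x)\big)^{-1-p}\,\nu(dx),$$
whose real part is at least $cJ(\omega)$. On the right, $|x|>\delta a(s)$ implies $s\le1/H(|x|/\delta)$. Therefore
$$\int_0^\infty s^pe^{-s}G(\delta a(s))\,ds\le CJ(\delta)\le C\omega^{0.04}J(\omega).$$
It follows that $J(\omega)\le C\omega^{-0.06}J(\omega)+O(\omega^{-K})$, and so $J(\omega)=O(\omega^{-K})$ for every $K$.

Since $J(1)\le\omega^4J(\omega)$, we conclude that $J(1)=0$. Thus $\nu=0$. Finally, (7) reads $|d_x|\le C_0\sigma^2/x$ for all $x$, so the drift vanishes. ∎

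### 3.5. Proof of Theorem 2.2

By Theorem 2.1, (i) implies (ii) and (iii).

**(ii) implies (i).** The sequence $S_n/a_n$ is tight, and none of its limit laws is $\delta_0$. Take $c_n$, $k_n$, $L$ and $s$ as in Section 3.3. Again $s>0$. By (M1), $Q_w((L^s)^\circ)$ has the law of $\chi_w$, and $L(s)/Q_w((L^s)^\circ)^{1/2}$ has the law of $\mathbf T_w$.

Fix $u$ with $\phi(u,u)>0$. For step functions, the Cauchy–Schwarz inequality gives
$$
\Big(\int\phi(u,t)\,dz(t)\Big)^2\le\phi(u,u)\,Q_w(z^\circ).
$$
Since $\phi(u,\cdot)$ is Lipschitz, both sides are continuous in $(z(1),z)\in\mathbb R\times L^2$. So the inequality holds for $z=L^s$.

The variable $\chi_w$ has an exponential moment. Hence the infinitely divisible variable $Y=\int\phi(u,t)\,dL^s(t)$ satisfies $\mathbb Ee^{cY^2}<\infty$. An infinitely divisible law with a nonzero Lévy measure has $\mathbb Ee^{C|Y|\log|Y|}=\infty$ for some $C$ (Sato [14], Theorem 26.1). It follows that $L$ has no jumps, so $L(t)=\sigma B(t)+\mu t$ with $\sigma>0$.

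The ratio above then has the law of $(Z_0+\mu\sqrt s/\sigma)/\sqrt{\chi_w}$, which forces $\mu=0$. Along the subsequence, $S_n/c_n\Rightarrow\mathbf N(0,\sigma^2)$ and $n\sigma_n^2/c_n^2\Rightarrow\sigma^2\chi_w$. Thus $a_n/c_n\to\sigma$, and (CLT) follows.

**(iii) implies (i).** Probabilities involving $M_n$ refer to the stationary chain.

*Step 1: $M_n\to\infty$ almost surely.* Otherwise, by ergodicity, $\sup_{k,l}|S_k-S_l|$ is almost surely finite. It does not increase under the shift, so it is constant. Then $h$ and $\mathbb ES_n^2$ are bounded. With $\mu_h$ the spectral measure of $h$,
$$\int\frac{1+x}{1-x}\,\mu_h(dx)=\lim_n\frac{\mathbb ES_n^2}n=0.$$
So $Ph=-h$, and A1 gives $h=0$, which is excluded.

Define
$$
\mathsf t(a)=\min\{n\ge1:\mathbb P(M_n>a)\ge\tfrac12\}.
$$
This function is finite and nondecreasing. Since $M_n/n\to0$ almost surely, $a/\mathsf t(a)$ is bounded on $[1,\infty)$.

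*Step 2: a criterion for Brownian limits.* Let $c_j\to\infty$ and $n_j\ge\mathsf t(c_j)$. Suppose that for each $K$ there is an $x$ with $\mathsf t(xc_j)>Kn_j$ for all large $j$. We claim that Lemma 3.1 applies, and that its limit is $\sigma B$ with $\sigma>0$.

On the event $\{M_{Kn_j}\le xc_j\}$, the partial sums oscillate by at most $2xc_j$ in each of $K$ consecutive blocks of length $n_j$. Deleting a bounded number of terms from each block, as in Lemma 3.1, gives
$$
\tfrac12\le\mathbb P(M_{Kn_j}\le xc_j)\le\mathbb P(M_{n_j}\le3xc_j)^K+o(1).
$$
Since $K$ is arbitrary, $M_{n_j}/c_j$ is tight. The limit $L$ is not zero, by (M2) and $\mathbb P(M_{n_j}>c_j)\ge\frac12$.

Statement (iii) says that $|\mathbf T_n|\Rightarrow|\mathbf T_w|$. Lemma 3.1(b) and the portmanteau theorem for open sets therefore give (6) for every $s>0$. The claim follows from Proposition 3.3.

*Step 3: growth of $\mathsf t$.* Put $\rho(a)=a/\mathsf t(a)$. We show that $\rho(a')\le C\rho(a)$ whenever $1\le a\le a'$.

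If not, there are $1\le u_j\le c_j$ with
$$\rho(c_j)/\rho(u_j)\to\infty\qquad\text{and}\qquad\rho(c_j)\ge\tfrac12\sup_{a\ge u_j}\rho(a).$$
Since $\mathsf t$ is nondecreasing, $c_j/u_j\to\infty$. Put $n_j=\mathsf t(c_j)$. For each fixed $x>0$, we then have $\mathsf t(xc_j)\ge xn_j/2$ for all large $j$.

Step 2 gives a limit $L=\sigma B$ with $\sigma>0$. But the same inequality gives $\mathbb P(|L(x/4)|>x)\le\frac12$ for every $x>0$. For Brownian motion this is false when $x$ is small.

*Step 4: conclusion.* For large $n$, let $c_n$ be the largest power of two with $\mathsf t(c_n)\le n$. Then $c_n\to\infty$. By Step 3, $\mathsf t(2Kc_n)\ge K\mathsf t(2c_n)/C>Kn/C$ for all $K\ge1$.

By Step 2, every subsequence of $S_n/c_n$ has a further subsequence that converges to a centered nondegenerate normal law. Hence (CLT) holds, with $a_n$ equal to a median of $|S_n|$ divided by the median of $|Z_0|$. ∎

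### 3.6. Proof of Theorem 2.3

*Step 1: a family of chains.* Let $p_j=2^{-j}$, and let $2\le m_1\le m_2\le\cdots$ be integers with $\sum1/m_j<\infty$. Let $Y^{(j)}$ be independent stationary chains on $\{-1,0,1\}$. At each step, with probability $1/m_j$, the chain $Y^{(j)}$ is redrawn from the law $(p_j/2,1-p_j,p_j/2)$. Otherwise it stays where it is. Let $\zeta_i$ be i.i.d. $\mathbf N(0,1)$, independent of these chains, and set
$$
X_i=(\zeta_i,Y_i^{(1)},Y_i^{(2)},\ldots),\qquad h(X_i)=\zeta_i+\sum_j\mu_jY_i^{(j)},\qquad \mu_j^2=\frac1{2p_jm_j}.
$$
The chain is reversible, and $h\in L^2(\pi)$ is centered. The $Y$-component lives on the countable set of finitely supported sequences, where all transitions have positive probability. So A1 holds. Keeping only finitely many $Y^{(j)}$ gives a uniformly ergodic chain.

*Step 2: the central limit theorem.* Put $t_j=m_j/p_j$, so that $t_{j+1}\ge2t_j$. Let $N(n)=\#\{j:t_j\le n\}$ and $W_j=n^{-1/2}\mu_j\sum_{i\le n}Y_i^{(j)}$.

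With $r=1-1/m_j$, the autocovariance of $Y^{(j)}$ at lag $l$ is $p_jr^l$. The fourth moment at four ordered times with gaps $l_1,l_2,l_3$ is at most $r^{l_1+l_3}(p_j^2+p_jr^{l_2})$. Summing, we find
$$
1-C\Big(\frac1{m_j}+\frac{m_j}n\Big)\le\mathbb EW_j^2\le1,\qquad \mathbb EW_j^4\le6\Big(1+\frac{t_j}n\Big).
$$
For $j\le N(n)$ we have $m_j/n\le p_j$. Lyapunov's theorem therefore gives $N(n)^{-1/2}\sum_{j\le N(n)}W_j\Rightarrow\mathbf N(0,1)$.

The next $l$ terms have total variance at most $l$. All later terms vanish, except on an event of probability at most $\sum_{j>N(n)+l}(p_j+n/t_j)\le3\cdot2^{-l}$. So $\sum_{j>N(n)}W_j=O_p(1)$, and (CLT) holds with $a_n^2=nN(n)$.

*Step 3: choice of the $m_j$.* Start with $N_0=0$ and $n_0=1$. Suppose that $m_j$ has been chosen for $j\le N_{k-1}$. Let $\mathbb P_k$ refer to the chain that keeps only these components.

Choose $C_k$ with $\mathbb P_k(\ell_n>C_k)\to0$. Choose an integer $N_k>\max(N_{k-1},kC_k^2)$, and put $D_k=N_k2^{N_k}+1$. Give $m_j$, for $N_{k-1}<j\le N_k$, a common value $m\ge2^kN_kn_{k-1}$. Take $m$ so large that $n_k=2^{N_k}m$ satisfies
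$$
\mathbb P_k(\ell_{n_k}>C_k)\le k^{-2}e^{-kD_k}.
$$
These choices meet the conditions of Step 1, and $N(n_k)=N_k$.

The first $n_k$ observations of the full chain are those of the truncated chain plus an independent vector $u$. This vector satisfies
$$\mathbb E|u|^2=n_k\sum_{j>N_{k-1}}\frac1{2m_j}\le D_k.$$
Given all the $Y^{(j)}$, it is a shift of the standard Gaussian vector $(\zeta_i)_{i\le n_k}$, with likelihood ratio of second moment $e^{|u|^2}$. The Cauchy–Schwarz inequality gives
$$
\mathbb P(\ell_{n_k}>C_k)\le\mathbb P(|u|^2>kD_k)+e^{kD_k/2}\,\mathbb P_k(\ell_{n_k}>C_k)^{1/2}\le\frac2k.
$$
The coverage at time $n_k$ is therefore at most $2/k+\mathbb P(|S_{n_k}|\le a_{n_k}/\sqrt k)$. This tends to zero. ∎

## Appendix: the Fourier transform of $\Theta$

We keep the notation of Section 3.4. Call a Lévy process *standard* if it satisfies (7) and $H(1)=1$. Such a process satisfies (8), with constants depending only on $C_0$. Moreover, $G(y)\le Cy^{-1/2}$ for $y\ge1$, and $H(y)\ge cy^{-1/2}$ for $y\le1$.

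The process $f_y$ is the sum of $f_1$ and of the jumps with modulus in $(1,y]$. Hence, on $[0,1]$,
$$
\mathbb E\|f_y\|\le C+\int_{1<|x|\le y}|x|\,\nu(dx)\le Cy^{1/2}\qquad(y\ge1). \tag{A.1}
$$

**Lemma A.1.** *Let $\eta=1/100$, $\delta=\omega^{1-\eta}$ and $\kappa=\int_{\mathbb R}e^{2it^2}dt\ne0$. For every $K$, uniformly over standard processes, as $\omega\to\infty$,*
$$
\mathbb Ee^{i\omega\Theta(L)}=\kappa\,\omega^{-1/2}e^{i\omega/6}\int e^{-A(\omega/x)}\,\nu(dx)+O\big(\omega^{-3/5}G(\delta)\big)+O(\omega^{-K}).
$$

*Proof.* Sizes of jumps refer to their moduli, and $S$ denotes the value at time one of the path under consideration.

*Step 1: no jump exceeds $\delta$.* We show that $\mathbb Ee^{i\omega\Theta(f)}=O(\omega^{-K})$ for $f=f_\delta$. All cumulants of $S/\delta$ are bounded, so $\mathbb P(|S|>\omega^{1-\eta/2})=O(\omega^{-K})$.

Divide $[0,1]$ into $N=3\lfloor\omega^{\eta/10}\rfloor$ equal blocks. On block $j$, let

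* $\Delta_j$ be the increment of $f$;
* $V_j$ be the integral of $f$ minus its chord;
* $m_j$ be the mean of the values of $f^\circ$ at the two endpoints.

Reversing the order of the increments within block $j$ preserves the law of $f$ and its values at the grid points. In the expansion of $2\int(f^\circ)^2$, it changes only the term $4m_jV_j$, whose sign is reversed. Averaging over all $2^N$ reversals gives
$$
|\mathbb Ee^{i\omega\Theta(f)}|\le\mathbb E\prod_{j=1}^N\big|\cos(4\omega m_jV_j/S^2)\big|. \tag{A.2}
$$

Let $a=a(1/N)$, so that $cN^{-2}\le a\le1$. The pairs $(\tilde\Delta_j,\tilde V_j)=(\Delta_j/a,NV_j/a)$ are i.i.d. Their law is that of $(\int d\tilde f,\int(\frac12-t)\,d\tilde f)$, where $\tilde f$ is a standard process with the jumps exceeding $\delta/a\ge1$ removed.

By (A.1), these pairs are uniformly tight. By (8), their characteristic function is bounded by $C\exp(-c(|\xi_1|+|\xi_2|)^{1/2})$. So their joint and marginal densities are uniformly bounded.

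Choose $R\ge1$ with $\mathbb P(|\tilde\Delta|\vee|\tilde V|>R)\le\frac18$. Let $D$ be the set of $d\in[-R,R]$ at which the density of $\tilde\Delta$ is at least $1/(16R)$ and $\mathbb P(|\tilde V|>R\mid\tilde\Delta=d)\le\frac12$. Then $\mathbb P(\tilde\Delta\in D)\ge\frac12$. For $d\in D$, the conditional density of $\tilde V$ is uniformly bounded and gives mass at least $\frac12$ to $[-R,R]$. Hence, for some $c_1>0$,
$$
\mathbb E\big[\,|\cos\xi\tilde V|\ \big|\ \tilde\Delta=d\,\big]\le1-c_1\qquad(|\xi|\ge1,\ d\in D). \tag{A.3}
$$

Split the blocks into consecutive triples. Call $(j,j+1,j+2)$ *good* if its three values $\tilde\Delta$ lie in $D$ and $|\tilde\Delta_{j+2}-\tilde\Delta_j|\ge c_2$. For small $c_2$, the triples are good independently, each with probability at least $1/16$. We have
$$
m_{j+1}-m_j=\frac{\Delta_j+\Delta_{j+1}}2-\frac SN,\qquad m_{j+2}-2m_{j+1}+m_j=\frac{\Delta_{j+2}-\Delta_j}2 .
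$$
Use the first identity if $|S|/N\ge2Ra$, and the second otherwise. In both cases, a good triple contains an index $l$ with $|m_l|\ge c|S|/N$.

If $|S|\le\omega^{1-\eta/2}$, the coefficient of $\tilde V_l$ in (A.2) has modulus at least $c\omega/(N^4|S|)\ge c\omega^{\eta/10}$. This exceeds one for large $\omega$. Conditioning on all the $\Delta_j$ and using (A.3), we bound (A.2) by $(1-c_1/16)^{N/3}+O(\omega^{-K})$. This proves the claim.

In the remaining steps some jump exceeds $\delta$. Put $y=\omega^{3/4}$ and $f=f_y$, and let $\mathcal N$ be the number of jumps exceeding $y$. Then $G(y)\le C\omega^{-3/8}$ and $\mathbb E\|f\|\le C\omega^{3/8}$. The case $\mathcal N\ge3$ has probability at most $G(\delta)G(y)^2\le C\omega^{-3/4}G(\delta)$.

Given their values, the jumps exceeding $y$ occur at independent uniform times, independently of $f$. For $z=z_0+x\mathbf 1_{[u,1]}$, direct differentiation gives, for almost all $u$,
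$$
\partial_u\Theta(z)=\frac{4x}{S^2}\Big(uS-\frac x2-z_0(u)\Big). \tag{A.4}
$$
Below, $x$ is a jump of largest modulus, $u$ is its time, $\epsilon=\|f\|/|x|$, and $I=\int_0^1e^{i\omega\Theta}du$. Our bounds on $I$ are trivial when $\epsilon>1/10$, so we derive them for $\epsilon\le1/10$.

*Step 2: $\mathcal N=2$.* Let the other jump be $x'$, at time $u'$. By (A.4),
$$
\omega\,\partial_u\Theta=\Lambda\big(\ell(u)-f(u)/x\big),\qquad \Lambda=\frac{4\omega x^2}{S^2}\ge c\omega,\qquad \ell(u)=\frac{uS}x-\frac12-\frac{x'}x\mathbf 1_{\{u\ge u'\}}.
$$
The function $\ell$ is affine on each side of $u'$, with $\ell(0)=-\frac12$ and $\ell(1)=\frac12+f(1)/x\ge\frac25$. So $\{|\ell|\le\theta\}$ has measure at most $C\theta$. Its complement is a union of at most four intervals on which $1/\ell$ is monotone. There we write
$$
e^{i\omega\Theta}=\frac{\partial_ue^{i\omega\Theta}}{i\Lambda\ell}+\frac f{x\ell}\,e^{i\omega\Theta}
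$$
and integrate the first term by parts. This gives $|I|\le C(\theta+(\omega^{-1}+\epsilon)/\theta)$, and hence $|I|\le C(\omega^{-1}+\epsilon)^{1/2}$.

Since $\mathbb E\epsilon\le C\omega^{-5/8+\eta}$, this case contributes at most
$$CG(\delta)G(y)\,\omega^{-5/16+\eta/2}\le C\omega^{-3/5}G(\delta).$$

*Step 3: $\mathcal N=1$.* Now (A.4) gives
$$\omega\Theta(u)=\omega\Theta(\tfrac12)+2\omega(u-\tfrac12)^2+r(u),\qquad r(\tfrac12)=0,\quad |r'|\le C\omega\epsilon.$$
On each side of $\frac12$, integrate by parts against $\int_t^\infty e^{2i\omega v^2}dv=O(\omega^{-1/2}\wedge(\omega t)^{-1})$, where $t=|u-\frac12|$. We obtain
$$
I=\kappa\,\omega^{-1/2}e^{i\omega\Theta(1/2)}+O(\omega^{-1}+\epsilon\log\omega).
$$

For the Bartlett function, $\phi(\frac12,t)=\frac16+\frac12g(t)$. Expanding the ratio that defines $\Theta$ therefore gives $\Theta(\frac12)=\frac16+x^{-1}\int g\,df+O(\epsilon^2)$. Since $\omega^{-1/2}(1\wedge\omega\epsilon^2)\le\epsilon$,
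$$
I=\kappa\,\omega^{-1/2}e^{i\omega/6}\exp\Big(\frac{i\omega}x\int g\,df\Big)+O(\omega^{-1}+\epsilon\log\omega).
$$
The expected error is $O(\omega^{-5/8+\eta}\log\omega)=O(\omega^{-3/5})$.

This case contributes $e^{-G(y)}\int_{|x|>\delta}\mathbb E[I]\,\nu(dx)$. Replacing $e^{-G(y)}$ by one, and $f$ by $L$ in the exponential, costs $O(\omega^{-1/2}G(y)G(\delta))$. The contribution is thus
$$
\kappa\,\omega^{-1/2}e^{i\omega/6}\int_{|x|>\delta}e^{-A(\omega/x)}\,\nu(dx)+O\big(\omega^{-3/5}G(\delta)\big).
$$

Finally, $\mathrm{Re}\,A(\omega/x)\ge c(\omega/|x|)^{1/2}$ for $|x|\le\delta$. So, for every $k\ge2$,
$$
\int_{|x|\le\delta}|e^{-A(\omega/x)}|\,\nu(dx)\le C_k\int_{|x|\le\delta}(|x|/\omega)^k\,\nu(dx)\le C_k\,\omega^{-\eta k}.
$$
The integral may therefore be extended to all $x$, which completes the proof. ∎
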